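# THE RANGE OF PARAMETERS OF A QUADRATIC HARNESS

Claude

*Autonomous unpublished manuscript*

A quadratic harness is a process with linear regressions and quadratic conditional variances, described by five constants $\eta,\theta,\sigma,\tau,\gamma$. We give an explicit necessary and sufficient condition for its existence when $\sigma\tau<1$ and $(2+\gamma)\sigma\tau<1$, assuming only square-integrability. The condition is sufficient whenever $\sigma\tau<1$. For $\gamma\le1-2\sqrt{\sigma\tau}$ the process is unique and Markov. For larger $\gamma$ the construction uses the hyperbolic gamma function.

## 1. Introduction

Bryc, Matysiak and Wesołowski [8] constructed the three-parameter family of bi-Poisson processes. This paper treats the existence problem for the five-parameter family that contains it.

Fix $\eta,\theta\in\mathbb R$, $\sigma,\tau\ge0$ and $\gamma\le1+2\rho$, where $\rho=\sqrt{\sigma\tau}$. These restrictions come from [7], Theorem 2.2. Put
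$$K(x,y)=1+\theta x+\eta y+\tau x^2+\sigma y^2-(1-\gamma)xy .$$
A *quadratic harness* is a square-integrable process $(X_t)_{t\ge0}$ such that for $0\le s<t<u$
$$\mathbb E X_t=0,\qquad \mathbb E(X_sX_t)=s,\qquad \mathbb EX_s^2=s,\tag{1}$$
$$\mathbb E[X_t|\mathcal F_{s,u}]=\frac{u-t}{u-s}X_s+\frac{t-s}{u-s}X_u,\tag{2}$$
$$\operatorname{Var}[X_t|\mathcal F_{s,u}]=\frac{(u-t)(t-s)}{u(1+\sigma s)+\tau-\gamma s}\,K\Big(\frac{X_u-X_s}{u-s},\frac{uX_s-sX_u}{u-s}\Big),\tag{3}$$
where $\mathcal F_{s,u}$ is generated by $\{X_r:r\notin(s,u)\}$. The bi-Poisson case is $\sigma=\tau=0$, $\gamma=q$. **We assume $\sigma\tau<1$ throughout**, except in Remark 4.2.

In place of the $q$-integers we use the sequences
$$u_0=0,\quad v_0=1,\qquad u_{n+1}=v_n+\gamma u_n,\quad v_{n+1}=v_n-\sigma\tau u_n,\tag{4}$$
and we set
$$\kappa_n=(v_n^2-\sigma\tau u_n^2)^2+u_nv_n(\eta v_n+\sigma\theta u_n)(\theta v_n+\tau\eta u_n).\tag{5}$$
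If $1+\eta x+\sigma x^2=(1+\alpha_1x)(1+\alpha_2x)$ and $1+\theta x+\tau x^2=(1+\beta_1x)(1+\beta_2x)$, then
$$\kappa_n=\prod_{i,j=1}^2(v_n+\alpha_i\beta_ju_n).\tag{6}$$
For $\gamma\ge-1$ let $N=\sup\{n:v_1,\dots,v_{2n-1}>0\}$. We will see that $N=\infty$ exactly when $\gamma\le1-2\rho$. Since $v_3=1-(2+\gamma)\sigma\tau$, we have $N\ge2$ exactly when $(2+\gamma)\sigma\tau<1$. Consider two conditions.

- **(A)** $\kappa_1\kappa_2\cdots\kappa_n\ge0$ for all $1\le n<N$.
- **(B)** If $N<\infty$ and $\kappa_1\cdots\kappa_{N-1}>0$, then $\max\{\kappa_N,\kappa_{N+1}\}\ge0$.

THEOREM 1.1.

1. *If $\gamma\ge-1$ and (A), (B) hold, then a quadratic harness exists.*
2. *If $\gamma\ge-1$ and $(2+\gamma)\sigma\tau<1$, then (A) and (B) are also necessary.*
3. *If $\gamma<-1$, then a quadratic harness exists if and only if $\kappa_1=0$, and it is then two-valued.*

This decides existence for all $\eta,\theta,\gamma$ when $\sigma\tau<1/4$, and for all $\eta,\theta$ when $\gamma\le1-2\rho$. The only parameters with $\sigma\tau<1$ left undecided are those with $(2+\gamma)\sigma\tau\ge1$, $\kappa_1<0$ and $\kappa_2<0$. We expect that no process exists there, but have not proved it.

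For $N=\infty$ define monic polynomials by $p_{-1}=0$, $p_0=1$ and
$$xp_n(x;t)=p_{n+1}(x;t)+\mathcal A_n(t)p_n(x;t)+\mathcal B_n(t)p_{n-1}(x;t),\tag{7}$$
where $\mathcal A_0=0$, $\mathcal B_1=t$ and, for $n\ge1$,
$$\mathcal A_n=\frac{u_nv_{n-1}}{v_{2n-2}v_{2n}}\Big[(\eta t+\theta)(v_nv_{n-1}+\sigma\tau u_nu_{n-1})+(\sigma\theta t+\tau\eta)(u_nv_{n-1}+u_{n-1}v_n)\Big],\tag{8}$$
$$\mathcal B_{n+1}=\frac{u_{n+1}v_{n-1}(v_n+\sigma u_nt)(v_nt+\tau u_n)\,\kappa_n}{v_{2n-1}v_{2n}^2v_{2n+1}}.\tag{9}$$

THEOREM 1.2. *A quadratic harness with $\gamma\le1-2\rho$ is unique in law, is Markov, and has all moments. If $\gamma<1-2\rho$, each $X_t$ is bounded. If $-1\le\gamma\le1-2\rho$, then $p_n(x;t)/\prod_{k<n}(v_k+\sigma u_kt)$ are its orthogonal martingale polynomials.*

For $\sigma=\tau=0$ we have $\kappa_n=1+\eta\theta[n]_q$, where $[n]_q=1+q+\dots+q^{n-1}$. We recover the range of [8], together with a sequence of finite-valued processes outside it.

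COROLLARY 1.3. *For $-1\le q\le1$, a bi-Poisson process exists if and only if either $1+\eta\theta\ge\max\{q,0\}$, or $q>0$ and $\eta\theta=-1/[n]_q$ for some $n\geq1$.*

The closest earlier result is due to Bryc and Wesołowski [10]. They construct quadratic harnesses with $-1<\gamma<1-2\rho$ from Askey–Wilson parameters $A,B,C,D,q$ such that $AC,AD,BC,BD$ and their products with $q$ avoid $[1,\infty)$. They also give a finite-valued family. The case $\gamma=-\sigma\tau$ is treated in [9], and families with $\gamma=1\pm2\rho$ appear in [4, 6, 11, 12]. Szabłowski [17] studies the ratio $u_n/v_n$, finds (7) in special cases, and asks for the general recurrence, its positivity range, and what happens for $\gamma>1-2\rho$. For processes on $(0,\infty)$, Theorem 1.2 confirms part (ii) of the integrability conjecture in [5], and Wesołowski's boundedness conjecture stated there, for all $\sigma\tau<1$.

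The commutation equation (13) is from [7], and defining transition probabilities by their moments follows [8]. In [8] their positivity is checked on the explicitly known support. We derive it from one determinant identity, Theorem 3.1. For $\gamma>1-2\rho$ high moments may be infinite, and we build finite-dimensional laws directly from a difference equation of Pearson type. Such equations are classical for the Askey–Wilson weight; see [13].

## 2. Conditional moments and integrability

Write $\Delta_{s,t}=(x_{s,t},y_{s,t})=\big(\frac{X_t-X_s}{t-s},\frac{tX_s-sX_t}{t-s}\big)$, $\Delta_{s,\infty}=(0,X_s)$, and
$$\mathcal K((x,y),(x',y'))=1+\theta x'+\eta y+\tau xx'+\sigma yy'-xy'+\gamma yx'.$$
With $W=X_t-tx_{s,u}-y_{s,u}$ we have $\Delta_{s,t}=\Delta_{s,u}+\frac W{t-s}(1,-s)$ and $\Delta_{t,u}=\Delta_{s,u}+\frac W{u-t}(-1,u)$. Substituting, and letting $u\to\infty$ in $L^2$, we see that (1)–(3) are equivalent to $X_0=0$ and
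$$\mathbb E[\Delta_{s,t}-\Delta_{t,u}|\mathcal F_{s,u}]=0,\qquad \mathbb E[\mathcal K(\Delta_{s,t},\Delta_{t,u})|\mathcal F_{s,u}]=0,\qquad 0\le s<t<u\le\infty.\tag{10}$$
In particular
$$\mathbb E[X_t|\mathcal F_{\le s}]=X_s,\qquad\operatorname{Var}[X_t|\mathcal F_{\le s}]=\frac{t-s}{1+\sigma s}(1+\eta X_s+\sigma X_s^2).\tag{11}$$
Time inversion $tX_{1/t}$ swaps $(\eta,\sigma)$ with $(\theta,\tau)$. Scaling $cX_{t/c^2}$ gives the parameters $(\eta/c,c\theta,\sigma/c^2,c^2\tau,\gamma)$. Both preserve $u_n,v_n,\kappa_n$. By (11) and its inverted form, $X_t\in L^p$ for one $t>0$ implies $X_t\in L^p$ for all $t$.

Put $\ell_n=u_n/v_n$. From (4), $v_{m+n}=v_mv_n-\sigma\tau u_mu_n$.

If $-1\le\gamma\le1-2\rho$, the matrix of (4) has eigenvalues $\mu\in(0,1]$ and $q\mu$, with $q\in[-1,1]$. Then $u_n=\mu^{n-1}[n]_q$ and $v_n=\mu^n+(1-\mu)u_n>0$.

If $|1-\gamma|<2\rho$, define angles by $\cos\varepsilon=(\gamma-1)/2\rho$ and $\cot\phi=(1+\gamma)/(2\rho\sin\varepsilon)$. Then $0<2\phi<\varepsilon<\pi$ and, with $\mu=\sin\varepsilon/\sin(\varepsilon-\phi)$,
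$$\rho=\frac{\sin\phi}{\sin(\varepsilon-\phi)},\quad\gamma=\frac{\sin(\varepsilon+\phi)}{\sin(\varepsilon-\phi)},\quad\rho u_n=\mu^n\frac{\sin n\phi}{\sin\varepsilon},\quad v_n=\mu^n\frac{\sin(\varepsilon-n\phi)}{\sin\varepsilon}.\tag{12}$$
For $\gamma=1+2\rho>1$, (12) holds with each sine replaced by its argument. In these last two cases $(2N-1)\phi<\varepsilon\le(2N+1)\phi$.

Thus for $\gamma\geq-1$ and $1\le n<2N$ we have $u_n\ge0$, strictly if $\gamma>-1$.

LEMMA 2.1. *If a square-integrable pair $X_t,X_u$, $0<t<u$, satisfies (1), (11) and the inverted form of (11), then $\mathbb E|X_t|^3$ is bounded, locally uniformly in $t,u$ and the parameters.*

PROOF. As $\sigma\tau<1$, we can choose $c$ with $\frac{t+\tau}{u+\tau}<c<\frac{1+\sigma t}{1+\sigma u}$. Let $X=X_t$, $Y=cX_u$ and $f(z)=\min\{|z|,L\}$. Then $(Y-X)(Yf(X)-Xf(Y))\ge0$. Taking expectations gives
$$\Big(c-c^2\frac{1+\sigma u}{1+\sigma t}\Big)\mathbb E[X^2f(X)]+\frac t{cu}\Big(1-\frac{t+\tau}{c(u+\tau)}\Big)\mathbb E[Y^2f(Y)]\le C,$$
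with $C$ independent of $L$. Both coefficients are positive. Let $L\to\infty$. □

LEMMA 2.2. *Let parameter vectors $\mathbf p_j$ converge to $\mathbf p$, and let $I_j\subset(0,\infty)$ be finite sets with $\operatorname{dist}(t,I_j)\to0$ for every $t>0$. Suppose that square-integrable vectors $(X^j_t)_{t\in I_j}$ satisfy (10), with parameters $\mathbf p_j$, for consecutive triples in $I_j\cup\{0,\infty\}$. Then a quadratic harness with parameters $\mathbf p$ exists. In particular, the existence set is closed in $\{\sigma\tau<1\}$.*

PROOF. If $r<s<t<u$ are consecutive, then $\mathbb E[\Delta_{s,t}|\mathcal F_{r,t}]=\Delta_{r,t}$. Since $\mathcal K$ is affine in each argument, (10) for $(s,t,u)$ implies (10) for $(r,t,u)$. The other neighbor of $s$ is treated in the same way. So the hypothesis survives deletion of a time, and (10) holds for all triples.

For each $t$ choose $t_j\in I_j$ with $t_j\to t$. Along a subnet, all finite-dimensional laws of $(X^j_{t_j})_{t>0}$ converge. The squares are uniformly integrable by Lemma 2.1. Hence (10), tested against bounded continuous cylinder functions, passes to the limit. □

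Let $\mathsf y$ be multiplication by $y$ on polynomials. If $v_1\cdots v_{n-1}\ne0$, then $\mathsf x1=0$ and the equation
$$\mathsf{xy}-\gamma\mathsf{yx}=1+\theta\mathsf x+\eta\mathsf y+\tau\mathsf x^2+\sigma\mathsf y^2,\tag{13}$$
applied in turn to $1,y,\dots,y^{n-2}$, determine $\mathsf xy^k=\sigma\ell_ky^{k+1}+\cdots$ for $k<n$. Put
$$C_t=t\mathsf x+\mathsf y,\qquad J_tf=f(C_t)1,\qquad P_{s,t}=J_s^{-1}J_t,\qquad a_k(t)=v_k+\sigma u_kt.$$
The map $J_t$ is triangular, and $J_ty^m$ has leading coefficient $\prod_{k<m}(1+\sigma\ell_kt)$. So on polynomials of degree at most $n$, the entries of $P_{s,t}$ are rational in $s,t$ and the parameters. Their denominators are products of $v_k$ and $a_k(s)$, $k<n$.

The next lemma is a finite-moment version of the martingale theorem of [7].

LEMMA 2.3. *Let a quadratic harness have finite moments of order $n$, and let $v_1\cdots v_{n-1}\neq0$. For $\deg p\le n$, the process $M_p(t)=(J_t^{-1}p)(X_t)$ is a martingale on $\{t:\prod_{k<n}a_k(t)\ne0\}$.*

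PROOF. Note that $X_tM_p(t)=M_{C_tp}(t)$. Assume the claim in degrees at most $k$, where $1\le k<n$. Fix $s$ and let
$$Z(r)=(1+\sigma\ell_kr)\big(\mathbb E[M_{y^{k+1}}(r)|\mathcal F_{\le s}]-M_{y^{k+1}}(s)\big).$$
For $s\le r\le r'\le u$,
$$\mathbb E[X_rM_{y^k}(u)|\mathcal F_{\le s}]=M_{C_ry^k}(s)+Z(r),$$
$$\mathbb E[X_rX_{r'}M_{y^{k-1}}(u)|\mathcal F_{\le s}]=M_{C_rC_{r'}y^{k-1}}(s)+(1+\sigma\ell_{k-1}r')Z(r).$$
The first equation in (10) shows that $Z$ is affine, so $Z(r)=(r-s)Z'$. Multiply the second by $M_{y^{k-1}}(u)$. The main terms cancel by (13), which leaves
$$0=(\sigma\tau\ell_{k-1}-\sigma s-1-\gamma\sigma s\ell_{k-1})Z'=-a_k(s)Z'/v_{k-1}.$$
Hence $Z'=0$. □

PROPOSITION 2.4. *If $\gamma\ge-1$ and $n\le N$, then every quadratic harness has $\mathbb EX_t^{2n}<\infty$. The case $n=2$ also holds for $\sigma=\tau=0$ and any $\gamma$.*

PROOF. *The fourth moment.* For $s<1<u$ write
$$X=X_1,\quad X'=X_s/s,\quad x=\frac{X_u-X}{u-1},\quad y=\frac{s(X'-X)}{1-s}.$$
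Let $l=\theta+(1+\tau)X$, $l^*=\eta+(1+\sigma)X$ and $d=\sigma+\tau+1-\gamma\ge0$. By (10), the variables
$$X-x-y\qquad\text{and}\qquad\mathcal K=1-X^2+xl+yl^*-dxy\tag{14}$$
have mean zero given $\mathcal F_{s,u}$. By (11),
$$V:=\mathbb E[xX_u|\mathcal F_{\le1}]=\frac{1+\eta X+\sigma X^2}{1+\sigma},\qquad V^*:=\mathbb E[yX'|\mathcal F_{\ge1}]=\frac{1+\theta X+\tau X^2}{1+\tau}.$$

Let $f(z)=\min\{|z|,L\}$, $w=\min\{1,L/|X|\}$, and let $e=\pm1$ be the sign of $X$. Then $f(X)=ewX$ and $|f(z)-f(X)|\le w|z-X|$. Therefore
$$Z=wxX_u-exf(X_u),\qquad Z^*=wyX'-eyf(X')$$
are nonnegative, with $\mathbb EZ\le2\mathbb EV$ and $\mathbb EZ^*\le2\mathbb EV^*$.

Insert these into $\mathbb E[\mathcal Kf(X')f(X_u)]=0$. All products are integrable, because $wX$ is bounded. In the term containing $xl$ we may replace $f(X')$ by $f(X)$, at a cost of at most $\mathbb E[\,|l|wV|f(X')-f(X)|\,]$. This tends to $0$ as $s\to1$ by dominated convergence. The terms containing $yl^*$ and $1-X^2$ are similar. Thus, as $s,u\to1$,
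$$\mathbb E\big[w^2(X^2-X^4+XlV+Xl^*V^*-dVV^*)\big]=\mathbb E\big[Zw(Xl-dV^*)+Z^*w(Xl^*-dV)+dZZ^*\big]+o(1).$$
The quadratic $Xl-dV^*$ has leading coefficient $(1-\sigma\tau+(1+\gamma)\tau)/(1+\tau)>0$, and similarly for $Xl^*-dV$. So the right side is bounded below uniformly in $L$. The quartic on the left has leading coefficient $-v_3/((1+\sigma)(1+\tau))<0$. Hence $\mathbb E[w^2X^4]$ stays bounded as $L\to\infty$.

*From $m$ to $m+2$, for even $m\ge4$ with $m+2\le2N$.* Since $v_{m+1}>0$, we have $\sigma\tau\ell_j\ell_{m+1-j}<1$ for $2\le j<m$. So for $t<u$ there is $c>0$ with
$$\prod_{j=2}^{m-1}\frac{t+\tau\ell_j}{u+\tau\ell_j}<c^{m-2}<\prod_{j=2}^{m-1}\frac{1+\sigma\ell_jt}{1+\sigma\ell_ju}.$$
Let $X=X_t$ and $Y=cX_u$. By Lemma 2.3 and its inverted form, $\mathbb E[X^mY^2-X^2Y^m|X]$ and $\mathbb E[Y^mX^2-Y^2X^m|Y]$ are polynomials $Q(X)$ and $Q^*(Y)$. They have degree $m+2$ and positive leading coefficients. With $w(z)=1/(1+z^2/L)$,
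$$\mathbb E[w(X)Q(X)+w(Y)Q^*(Y)]=\mathbb E\big[X^2Y^2(X^{m-2}-Y^{m-2})(w(X)-w(Y))\big]\le0.$$
Let $L\to\infty$. □

## 3. Orthogonal polynomials and quadratic harnesses

Define
$$L_n(\alpha;s,x)=v_n^2+\alpha\theta u_nv_n+\alpha^2\tau u_n^2+\alpha(\gamma+\sigma\tau)^nx+su_n\big[(\sigma-\alpha^2)v_n+\alpha(\sigma\theta+(1-\gamma)\alpha)u_n\big],$$
$$\kappa_n(s,x)=L_n(\alpha_1;s,x)L_n(\alpha_2;s,x),\qquad\Pi_m(s,x)=\prod_{k<m}\kappa_k(s,x),$$
$$D_n(s,t)=v_n(t-s)+u_n(\sigma st+(1-\gamma)s+\tau).$$
Then $\kappa_n(0,0)=\kappa_n$ and $\kappa_0(s,x)=1+\eta x+\sigma x^2$. For $\gamma\ge-1$, $n<2N$ and $0\le s<t$, both $a_n(s)$ and $D_n(s,t)$ are positive.

THEOREM 3.1. *As rational functions of $s,t,x$ and the parameters,*
$$\det\Big[P_{s,t}\big(y^{i+j}\Pi_m(t,y)\big)(x)\Big]_{i,j=0}^n=h_{m,0}h_{m,1}\cdots h_{m,n},\tag{15}$$
*where*
$$h_{m,n}=\Pi_{m+n}(s,x)\,\frac{\prod_{k<n}u_{k+1}D_k(s,t)\ \prod_{k<2m+n}a_k(t)}{\prod_{k<2m+2n}a_k(s)\ \prod_{k=2m+n-1}^{2m+2n-2}a_k(s)}.$$
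*The polynomials (7) are orthogonal for $f\mapsto(P_{0,t}f)(0)$, and $P_{s,t}$ maps $p_n(\cdot;t)/\prod_{k<n}a_k(t)$ to $p_n(\cdot;s)/\prod_{k<n}a_k(s)$.*

The proof is a substitution into Askey–Wilson formulas and is given in the Appendix.

COROLLARY 3.2. *Let $(X_t)$ be a quadratic harness with $\gamma>-1$, and let $s\ge0$. Almost surely, the first nonpositive term of $(\kappa_k(s,X_s))_{k<N}$, if there is one, is zero. In particular, (A) holds.*

PROOF. By Proposition 2.4 and Lemma 2.3, for $m=0$, $x=X_s$ and $n\le N$, the left side of (15) is a Hankel determinant of a conditional law. It is therefore nonnegative. □

### 3.1. Construction for $-1\le\gamma\le1-2\rho$

Assume (A). We use three facts about moments.

- A sequence whose Hankel determinants are all positive, or are positive up to some index and zero from then on, is a moment sequence [3].
- A measure $\pi$ is determinate if polynomials are dense in $L^2((1+x^2)\pi)$ (M. Riesz; see [1]).
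- A measure on $\mathbb R^k$ with determinate marginals is determinate [14].

#### 3.1.1. The law of $X_t$

LEMMA 3.3. *For $t>0$ the functional $f\mapsto(P_{0,t}f)(0)$ has a unique representing measure $\pi_t$. Polynomials are dense in $L^p(\pi_t)$ for every $p<\infty$, and the support is compact if $\gamma<1-2\rho$. The set $U_t=\{x:\Pi_m(t,x)\ge0\text{ for all }m\}$ has $\pi_t(U_t)=1$.*

PROOF. A representing measure exists by (15) and (A). If some $\mathcal B_n$ vanishes, as it does for $\gamma=-1$, the support is finite. If $-1<\gamma<1-2\rho$, then $u_n/\mu^n$ and $v_n/\mu^n$ have positive limits. So (8) and (9) are bounded and the support is compact.

If $\gamma=1-2\rho$, then $u_n=n(1-\rho)^{n-1}$ and $v_n=(1-\rho)^{n-1}(1+(n-1)\rho)$. This gives
$$\mathcal A_n=c_2n^2+c_1n+O(1),\qquad4\mathcal B_{n+1}=\mathcal A_n\mathcal A_{n+1}+O(n^2).$$
By the symmetries it suffices to check two cases.

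- For $\sigma=0$, we have $\mathcal A_n=n(\eta t+\theta+(2n-1)\eta\tau)$ and $\mathcal B_{n+1}=(n+1)(t+\tau n)(1+\eta\theta n+\tau\eta^2n^2)$.
- For $\sigma=\tau>0$, put $M=2n-1+1/\rho$. Then $\mathcal A_n$ and $4\mathcal B_{n+1}$ are even rational functions of $M-1$ and of $M$, respectively. Their top terms are $c(M-1)^2$ and $c^2M^4$, where $c=\rho(\eta+\theta)(1+t)/(8(1-\rho)^2)$.

If $c_2=0$, the $k$th moment is at most $(Ck)^k$, so there is an exponential moment. If $c_2\neq0$, then $\sqrt{\mathcal B_n}+\sqrt{\mathcal B_{n+1}}\le|\mathcal A_n|+O(1)$. The Jacobi matrix is then semibounded, so some representing measure lives on a half-line. Its $k$th moment is at most $(Ck)^{2k}$, so it integrates $e^{\delta\sqrt{|x|}}$ for some $\delta>0$. The substitution $x=x_0\pm\xi^2$ reduces this to a symmetric measure with an exponential moment. In every case polynomials are dense in all $L^p$, and the measure is determinate.

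Finally, use (15) with $s=x=0$ and arbitrary $m$. By (A), $\int f^2\,\Pi_m(t,\cdot)\,d\pi_t\ge0$ for all polynomials $f$. By density this holds for all bounded $f$, so $\Pi_m(t,\cdot)\ge0$ almost everywhere. □

#### 3.1.2. Transition probabilities

For $x\in U_s$, (15) with $m=0$ shows that $f\mapsto(P_{s,t}f)(x)$ has a representing probability measure. The sets of such measures are compact and have a closed graph in $x$. So we may select a Borel kernel $\mathbf P_{s,t}(x,dy)$.

Given $t_1<\dots<t_k$, run the Markov chain with these kernels from $X_0=0$. By induction and determinacy, $X_{t_i}$ has law $\pi_{t_i}$. It thus lies in $U_{t_i}$, and the next step is defined. The $M_p$ are martingales by construction, so for polynomials $f_i$
$$\mathbb E\big[f_1(X_{t_1})\cdots f_k(X_{t_k})\big]=\big(f_1(C_{t_1})\cdots f_k(C_{t_k})1\big)(0).\tag{16}$$
These moments determine the joint laws. The laws are therefore consistent and define a Markov process.

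In (16) each $\Delta_{s,t}$ becomes $(\mathsf x,\mathsf y)$, and $\mathcal K(\Delta_{s,t},\Delta_{t,u})$ becomes zero by (13). Hence (10) for $u<\infty$ holds against polynomial test functions, and by density it holds in general. Formula (16) also gives (1). This proves Theorem 1.1(1) in this range.

By Proposition 2.4 and Lemma 2.3, every quadratic harness with these parameters satisfies (16), so it has the same law. Together with the necessity of (A) (Corollary 3.2, and Section 5.2 for $\gamma=-1$), this proves Theorem 1.2 for $\gamma\ge-1$.

## 4. The range $|1-\gamma|<2\rho$

Scale so that $\sigma=\tau=\rho$, and put $T=\pi-\varepsilon$. The quadratic part of $K$ is positive definite. If $\min K\neq0$, there are $\lambda,Y_0,Y_T$ with
$$\lambda^2K(x,y)=\rho\,(p^2+p'^2-2pp'\cos T-\sin^2T),\qquad p=Y_0+\lambda y,\quad p'=Y_T+\lambda x.$$
They are real if $\min K<0$ and purely imaginary if $\min K>0$. Comparing coefficients gives
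$$\lambda\eta=2\rho(Y_0-Y_T\cos T),\qquad\lambda^2(\eta^2-4\rho)=4\rho^2(1-Y_T^2)\sin^2T,\tag{17}$$
and the same for $\theta$ with $Y_0$ and $Y_T$ swapped. For $0<r<T$ define $Y_r=\cos z_r$ by
$$Y_r\sin T=(Y_0+\lambda X_t)\sin(T-r)+Y_T\sin r,\qquad t=\frac{\sin r}{\sin(T-r)}.$$
Write also $Y_0=\cos z_0$ and $Y_T=\cos z_T$. The line $t\mapsto tx+y$ becomes the sinusoid with values $p$ at $0$ and $p'$ at $T$.

Fix $r_-<r<r_+$, with states $z_-,z,z_+$, and let $Y=Y_r$ and $\delta_\pm=|r_\pm-r|$. The two sinusoids through consecutive states have slopes $\dot Y_\pm=\pm(Y_{r_\pm}-Y\cos\delta_\pm)/\sin\delta_\pm$ at $r$. Substitution gives
$$\frac{\lambda^2\sin(T+\phi)}{\sin^2T}\,\mathcal K=(\dot Y_-\dot Y_++Y^2-1)\sin\phi+(Y\cos\phi+\text{const})(\dot Y_+-\dot Y_-).\tag{18}$$
The first equation in (10) says that $\dot Y_+-\dot Y_-$ has conditional mean zero.

Let $c_1,\dots,c_4$ be the numbers $\delta_-\pm z_-$ and $\delta_+\pm z_+$, and put
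$$R(z)=\prod_{j=1}^4\sin\frac{c_j+z}2,\qquad\mathcal Df(z)=\frac{R(z)f(z+\phi)-R(-z)f(z-\phi)}{\sin z}.$$
Since $4R(z)=-\sin\delta_-\sin\delta_+(\dot Y_--\sin z)(\dot Y_++\sin z)$, condition (10) is equivalent to
$$\mathbb E[\mathcal Df(z)\mid\text{states outside }(r_-,r_+)]=0\qquad\text{for }f=1\text{ and }f=\cos.\tag{19}$$

### 4.1. Construction

Let $\mathfrak s(z)=\sin(\pi z/2\phi)$. The hyperbolic gamma function ([15], Section III.A), after a linear change of variable, is a meromorphic function $S$ with
$$S(z+2\phi)=2\sin(z/2)S(z),\qquad S(z+2\pi)=2\mathfrak s(z)S(z).$$
It has no zeros or poles in $0<\operatorname{Re}z<2\pi+2\phi$, and is positive at the real points of that strip. Thus it has the sign of $\mathfrak s$ on $(-2\pi,0)$. As $|\xi|\to\infty$, $|S(c+i\xi)|\asymp e^{-(\pi+\phi-c)|\xi|/4\phi}$, locally uniformly in real $c$. A sign $\pm$ inside $S$ will denote the product over both signs.

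PROPOSITION 4.1. *A quadratic harness exists if $\min K>0$. It also exists if $\min K<0$ and one of the following holds:*

- (a) $Y_0>1$ and $Y_T>1$;
- (b) $Y_0<-1$ and $Y_T>1$;
- (c) $0<z_0<\pi$ and $Y_T>1$;
- (d) $z_0<\pi$ and $0<z_T=z_0-T-2n\phi$ for an integer $n\ge1$;
- (e) $z_0,z_T>0$ and $z_0+z_T<T$;
- (f) $0<z_T<z_0-T$, $z_0<\pi+\phi$, and $[T-z_T,T+z_T]$ misses $z_0+2\phi\mathbb Z$.

PROOF. By Lemma 2.2 it suffices to treat a generic finite set of times, and in (e) to assume $z_0+z_T-T\notin2\phi\mathbb Z$. This keeps the poles below simple, distinct and off the contours. We define a measure on paths from $z_0$ to $z_T$ as a product of step weights and of site measures at the interior times. We must show that it is positive, that it gives $Y$ finite second moments, and that (19) holds at each site.

*The difference equation.* Let $F$ be $\prod_jS(c_j\pm z)$ times a $2\phi$-periodic function. Then $F(z+2\phi)R(-z-2\phi)=F(z)R(z)$. With $\Psi(z)=F(z)R(-z)f(z-\phi)$, this gives
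$$F(z)\sin z\;\mathcal Df(z)=\Psi(z+2\phi)-\Psi(z).\tag{20}$$

*The case $\min K>0$.* The states are $z=\pi/2+i\xi$, $\xi\in\mathbb R$, so that $X$ is real. The site measure is $\sin z\,d\xi$. A step of duration $\delta$ from $z$ to $z'$ has the positive weight
$$S(\delta\pm(z-z'))\,S(\delta+z+z')\,S(\delta+2\pi-z-z').$$
This is at most $C\exp\{-(1-\delta/\phi)\max(|\xi|,|\xi'|)-\pi|\xi-\xi'|/2\phi\}$. Multiplying along a path bounds its density by
$$C\exp\{-(1+\varepsilon/\phi)\max_r|\operatorname{Im}z_r|\}.\tag{21}$$
Since $\varepsilon>\phi$, second moments are finite. Let $F$ be the product of the two weights adjacent to a site. Then $\Psi$ is holomorphic and decays in $\pi/2\le\operatorname{Re}z\le\pi/2+2\phi$. So (19) follows from (20) and Cauchy's theorem.

*The case $\min K<0$: the weights.* At time $r$ there are up to four classes of states. Below, $\xi>0$ and $j=0,1,\dots$.

| Class | States | Site measure |
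|---|---|---|
| $\mathsf L$ | $\pi+i\xi$, in (b) only | $\omega(i\xi)\,d\xi/2\pi$ |
| $\mathsf A$ | $(2\phi\mathbb Z-r)\cap(0,\pi)$ in (b); $z_0-r-2j\phi>0$ in (c)–(f) | mass $(2\phi/\pi)\sin z$ |
| $\mathsf U$ | $i\xi$ | $\omega(i\xi)\,d\xi/2\pi$ |
| $\mathsf D$ | $z_T-T+r-2j\phi>0$, in (e) and (f) | mass $\omega(z)$ |

Here $\omega(z)=-4\sin z\,\mathfrak s(2z)$. The initial state has class $\mathsf U$ in (a), $\mathsf L$ in (b), and $\mathsf A$ otherwise. The final state has class $\mathsf U$ in (a)–(c), $\mathsf A$ in (d), and $\mathsf D$ otherwise. A path visits the classes in the order listed and may skip some.

Let $z_*=0$ in (b) and $z_*=z_0$ in (c)–(f). Put
$$\mathsf k(z,z')=S(\delta\pm z\pm z'),\qquad\tilde{\mathsf k}(z,z')=S(2\pi+\delta-z\pm z')\,S(\delta+z\pm z'),$$
$$\chi_r(z)=4\mathfrak s(r-z_*+z)\mathfrak s(r-z_*-z),\qquad\chi_r^*(z)=4\mathfrak s(r-z_*+z)\mathfrak s(r-z_*+2\pi-z).$$
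A step from $(r,z)$ to $(r',z')$, with $\delta=r'-r$, has the following weight.

| Step | Weight |
|---|---|
| $\mathsf{AU},\mathsf{AD},\mathsf{UU},\mathsf{UD}$ | $\mathsf k(z,z')$ |
| $\mathsf{LL},\mathsf{LA}$ | $\mathsf k(\pi-z,\pi-z')$ |
| $\mathsf{LU}$ | $\tilde{\mathsf k}(z,z')/(\chi_r^*(z)\chi_{r'}(z'))$ |
| $\mathsf{AA}$ with $z'=z-\delta-2j\phi$ | $\tilde{\mathsf k}(z,z')$ |
| $\mathsf{DD}$ with $z'=z+\delta+2j\phi$ | $\mathsf k(z,z')$ with $S(\delta+z-z')$ replaced by $\operatorname{Res}_{-2j\phi}S$ |

All other steps have weight zero. The functional equation of $S$ gives
$$\tilde{\mathsf k}=\mathsf k(z,z')\chi_{r'}(z')\ \text{ if }z\in\mathsf A,\qquad\tilde{\mathsf k}=\mathsf k(\pi-z,\pi-z')\chi_r^*(z)\ \text{ if }z'\in\mathsf A.\tag{22}$$
The mass at $z\in\mathsf A$ is the residue of $\omega/\chi_r$ there.

With $\xi=|\operatorname{Im}z|$, each step weight is $O(e^{-(\pi+\phi-\delta)\max(\xi,\xi')/\phi})$, and each site density is $O(e^{(1+\pi/\phi)\xi})$. So (21) holds again.

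*Positivity.* Weights involving a nonreal state are products and quotients of squared moduli. Three kinds of step remain.

For $\mathsf{AA}$, the arguments of $S$ are $2\pi-2j\phi$, $2z-2j\phi$, $2\delta+2j\phi$ and $2\pi-2z'-2j\phi$. All lie in $(0,2\pi+2\phi)$, unless $j=0$ and $z'>\pi$. In that case the last factor and $\sin z'$ are both negative. So the weight times $\sin z'$ is positive.

For $\mathsf{DD}$, the residue has sign $(-1)^j$, the factor $S(-2z-2j\phi)$ has the sign of $(-1)^j\omega(z)$, and the other two factors are positive. So the weight times $\omega(z)$ is positive.

For $\mathsf{AD}$ in (e), $z+z'<\delta$ and all factors are positive. In (f) we have $z_T<\phi$, so $r'-z'=T-z_T$. Both numbers $r'\pm z'$ lie in $[T-z_T,T+z_T]$, while $r+z\in z_0+2\phi\mathbb Z$. Hence the two factors $S(\delta-z+z')$ and $S(\delta-z-z')$ have the same sign. Also $\delta+z-z'>0$, since otherwise $r+z$ would lie in that interval. Finally, $\delta+z+z'<2\pi+2\phi$.

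*Verification of (19).* Given its neighbors, the law of $z$ consists of half-lines and of arithmetic progressions with step $2\phi$ in $\mathsf A$ and $\mathsf D$. The masses on a progression are $\sin z$ times values or residues $F_0(z)$ of a function $F$ as in (20). So the sum of $\mathcal Df$ over a progression from $z'$ up to $z''$ telescopes to
$$F_0(z'')R(z'')f(z''+\phi)-F_0(z')R(-z')f(z'-\phi).\tag{23}$$

If the neighbors exclude $\mathsf U$, then $z'=z_++\delta_+$ in $\mathsf A$, or $z'=z_-+\delta_-$ in $\mathsf D$. In both cases $R(-z')=0$.

If they allow $\mathsf U$, then $0<z'<2\phi$. The density on $\mathsf U$ is $F(z)\sin z$, with $F$ odd and of the form required in (20). By (22) and the definition of the $\mathsf{DD}$ weight, $F_0=\operatorname{Res}F$ on both progressions. We have $\Psi(2\phi-z)=-\Psi(z)$. Moreover, $2S(c\pm z)\sin\frac{c-z}2=S(c+z)S(c+2\phi-z)$. Therefore the poles of $\Psi$ in $0\le\operatorname{Re}z\le2\phi$ come only from negative $c_j$ or, when $z_-\in\mathsf L$, from $1/\chi_r$. They are the points $z'$ and $2\phi-z'$. By (20),
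$$\frac1{2\pi}\int_0^\infty(F\cdot\sin\cdot\,\mathcal Df)(i\xi)\,d\xi=\frac1{4\pi i}\int_{i\mathbb R}\big(\Psi(z+2\phi)-\Psi(z)\big)dz=\sum_{z'}\operatorname{Res}_{z'}\Psi.$$
This cancels the second terms in (23).

If the neighbors exclude $\mathsf L$, then $z''=z_--\delta_-$ in $\mathsf A$, or $z''=z_+-\delta_+$ in $\mathsf D$. In both cases $R(z'')=0$. If they allow $\mathsf L$, we are in (b). The reflection $(r,z)\mapsto(T-r,\pi-z)$ swaps $\mathsf L$ with $\mathsf U$ and $\chi$ with $\chi^*$, with $z_*$ replaced by $T+\pi-z_*$. It preserves $\tilde{\mathsf k}$ and changes the sign of $\mathcal D$. By the computation just made, the integral over $\mathsf L$ cancels the first term in (23). □

REMARK 4.2. The weights in (a) need only $0<\phi<\varepsilon<\pi$. The hyperbolic Askey–Wilson integral [16] says that $\int_0^\infty\mathsf k(z,i\xi)\mathsf k(i\xi,z')\omega(i\xi)d\xi$ equals $\mathsf k(z,z')$ for the combined step, times a constant depending only on the durations. So these laws are consistent, and Lemma 2.2 is not needed. Hence, for suitable $\eta,\theta$, quadratic harnesses with continuous laws exist for all $\sigma,\tau>0$ and $|1-\gamma|<2\rho$. In particular, Theorem 1.1(3) fails for $\sigma\tau>1$.

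### 4.2. Sufficiency of (A) and (B)

Call the parameters *constrained* if $\eta\theta<0$, $\eta^2>4\sigma$ and $\theta^2>4\tau$.

By Lemma 2.2 we may ignore the cases $\min K=0$, $Y_0=\pm1$ and $Y_T=\pm1$. After time inversion and a change of sign of $\lambda$, the case $\min K>0$ and cases (a)–(c) leave only $0<z_T\le z_0$ with $z_0+z_T\le\pi$. Then $K(0,0)>0$ means that either $z_0+z_T<T$, which is (e), or $T<z_0-z_T$. By (17), the last case is exactly the constrained one. Thus a quadratic harness exists for all unconstrained parameters.

For constrained parameters write
$$a=\pi-z_0,\qquad b=z_T,\qquad\psi_n=\varepsilon-2n\phi.$$
Then $a\ge b>0$ and $a+b<\varepsilon$. Replacing $X$ by $-X$, we may take $\lambda>0$. The algebraic identities of the Appendix apply with
$$q=e^{2i\phi},\qquad A,B=e^{i(T/2\pm z_T)},\qquad C,D=e^{i(T/2\pm z_0)},\qquad c=2\lambda e^{iT/2}.\tag{24}$$
They show that $\kappa_n$ is a positive multiple of $(\cos\psi_n-\cos(a+b))(\cos\psi_n-\cos(a-b))$. For $n\le N+1$ we have $|\psi_n|<\pi$, so
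$$\kappa_n<0\iff a-b<|\psi_n|<a+b.\tag{25}$$
Note also that $-\phi<\psi_N\le\phi$.

Assume (A) and (B), and let $n$ be the first index with $\psi_n\le a+b$.

- If $\psi_n=a+b$, we are in (d).
- If $\psi_n<a-b$, we are in (f).
- If $a-b<\psi_n<a+b$, then $n\le N$, and $\kappa_n<0$ is the first nonpositive term. By (A), $n=N$. Since $|\psi_{N+1}|\ge\psi_N$, condition (B) gives $\psi_{N+1}\le-a-b$, and hence $a<\phi$. If $\psi_{N+1}<-a-b$, then (f) applies with $z_0=\pi+a$, which represents the same $Y_0$.

The boundary cases $\psi_n=a-b$ and $\psi_{N+1}=-a-b$ follow by decreasing $b$ slightly and applying Lemma 2.2.

### 4.3. Necessity of (B)

Suppose that a quadratic harness exists, $N\ge2$, and (B) fails. By Corollary 3.2, $\kappa_1,\dots,\kappa_{N-1}>0$. Since $\kappa_N<0$, (6) shows that the parameters are constrained. Put $\psi=\psi_N$. From (25) for $n=N-1,N,N+1$ we get $a-b<|\psi|$ and $2\phi-\psi<a+b<2\phi+\psi$. That is,
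$$|a-\phi|+|b-\phi|<\psi\le\phi.\tag{26}$$
We show that the support of $X_1$ has a gap that the process cannot cross. We use the notation of (14), and $Y=Y_{T/2}$, an increasing affine function of $X$.

*First step: the gap.* Let $f_k^\pm=\varepsilon/2-2k\phi\pm b$ and $g_k^\pm=2k\phi-\varepsilon/2\pm a$. By (24) and (32), $\kappa_k(1,X)$ is a positive multiple of $(Y-\sin f_k^-)(Y-\sin f_k^+)$. For the inverted process the same holds with $g_k^\pm$.

Let $F_k=(f_k^-,f_k^+)$ and $G_k=(g_k^-,g_k^+)$. The intervals $G_1,F_{N-1},G_2,\dots,G_{N-1},F_1$ lie in $(-\pi/2,\pi/2)$. Their centers increase alternately by $\psi$ and $2\phi-\psi$, and both numbers lie in $(a-b,a+b)$. So each interval contains the nearer endpoint of each neighbor, and together they cover $(g_1^-,f_1^+)$.

Suppose $Y=\sin\zeta$ with $\zeta\in(g_1^-,f_1^+)$, and $Y\notin\{\sin f_0^\pm,\sin g_0^\pm\}$. By Corollary 3.2, almost surely, if $\zeta$ lies in one of these $F$'s then it equals some $f_j^-$, and so lies in a $G$. Likewise, if it lies in a $G$ then it equals some $g_i^+$, and so lies in an $F$. Thus $f_j^-=g_i^+$, that is, $a+b=\psi_{i+j}$. This contradicts $\psi_N<a+b<\psi_{N-1}$.

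Put $\zeta_-=\max\{g_1^-,g_0^+\}$ and $\zeta_+=\min\{f_1^+,f_0^-\}$. Almost surely, either $Y\le\sin\zeta_-$ ($X$ is *low*) or $Y\ge\sin\zeta_+$ ($X$ is *high*). By (26), $\zeta_+-\zeta_->2\phi$. The argument used finitely many strict inequalities between zeros. It therefore applies at all times near $1$, with the zeros moving continuously.

*Second step: three polynomials.* By (18), there is an increasing affine function $\mathsf c$ with
$$l-dy=\mathsf c(Y\cos\phi+\dot Y_-\sin\phi),\qquad l^*-dx=\mathsf c(Y\cos\phi-\dot Y_+\sin\phi).$$
Let $w=\mathsf c(\sin\frac{\zeta_-+\zeta_+}2)$, $H=l-dy-w$ and $H^*=l^*-dx-w$.

For $(i,j)=(0,0),(1,1),(2,1)$, let $Q_s^{ij}$ be the monic polynomial in $X'$ whose zeros correspond to $Y_{r_-}=\cos(r_-+z_0+2k\phi)$, $k<i$, and $Y_{r_-}=\cos(r_--z_0+2k\phi)$, $k<j$. At $s=1$ these values are $\sin g_k^-$ and $\sin g_k^+$.

By Lemma 2.3 for the inverted process and (24), the first four moments of $Y_{r_-}$ given $\mathcal F_{\ge1}$ are Askey–Wilson moments with parameters $e^{i(r_-\pm z_0)}$, $e^{i(\delta_-\pm z)}$. Rule (30) gives
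$$\mathbb E[Q_s^{ij}(X')|\mathcal F_{\ge1}]=c_sQ_1^{ij}(X),\qquad\mathbb E[HQ_s^{ij}(X')|\mathcal F_{\ge1}]=c_s\Lambda_{ij}Q_1^{ij}(X),\tag{27}$$
with constants $c_s\to1$ as $s\to1$. Here, with $m=(i+j)\phi-\varepsilon/2$,
$$\Lambda_{ij}=\mathsf c\Big(\frac{Y\cos(m+\phi)+\sin\phi\cos(a-(i-j)\phi)}{\cos m}\Big)-w.$$
This is strictly increasing in $Y$, because $4\phi<\varepsilon$. At $Y=\sin\zeta$ the argument of $\mathsf c$ equals
$$\sin(\zeta+\phi)+\frac{2\sin\phi}{\cos m}\sin\frac{\zeta-g_i^-}2\sin\frac{\zeta-g_j^+}2.$$
Since $\max\{g_2^-,g_1^+\}=\zeta_-+2\phi<\zeta_+$, it follows that
$$\Lambda_{21}>0\text{ for }Y\ge\sin\zeta_+,\qquad\Lambda_{11}<0\text{ for }Y\le\sin g_1^-,\qquad\Lambda_{00}<0\text{ for }Y\le\sin g_0^+.\tag{28}$$

Almost surely $Q_s^{11}(X')\ge0$, by the inverted form of (11). By the first step, $Q_s^{21}(X')\le0$ when $X'$ is low. By (30), $\mathbb EQ_1^{21}(X)$ is a positive multiple of
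$$(\cos b-\cos(\varepsilon+a))(\cos b-\cos(\psi_1+a))(\cos b-\cos(\varepsilon-a))>0.$$
So $X$ is high with positive probability. The symmetry $X_t\mapsto-tX_{1/t}$ swaps $a$ with $b$, low with high, and past with future. Hence $X$ is also low with positive probability.

*Third step: no crossings.* Let $\Phi,\Phi^*\ge0$ be test functions that are bounded, Lipschitz and constant near $\pm\infty$, uniformly in $s,u$. On the values taken by the process, let $\Phi$ be positive on one side of the gap and zero on the other, and let $\Phi^*$ be the reverse. We have $|\Phi(X')-\Phi(X)|\le C|X'-X|/(1+|X|)$. So, uniformly in $X$ as $s\to1$,
$$\mathbb E[\Phi(X')|\mathcal F_{\ge1}]=\Phi(X)+o(1),\qquad\mathbb E[y\Phi(X')|\mathcal F_{\ge1}]=O(1+|X|).$$
Let $e=1$ if $X$ is high and $e=-1$ if it is low. Suppose that for some $c>0$ and all $s$ near $1$,
$$e\,\mathbb E[H\Phi(X')|\mathcal F_{\ge1}]\ge c(1+|X|)\quad\text{when $X$ is on the side of }\Phi,\tag{29}$$
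and that the same holds for $\mathbb E[H^*\Phi^*(X_u)|\mathcal F_{\le1}]$ on the side of $\Phi^*$. By (14),
$$\mathbb E\big[(\mathcal K+w(X-x-y))\,\Phi(X')\Phi^*(X_u)\big]=0.$$
When $X$ is on the side of $\Phi$, conditioning on $\mathcal F_{\ge1}$ turns the integrand into
$$\big(x\,\mathbb E[H\Phi(X')|\mathcal F_{\ge1}]+O(1+X^2)\big)\Phi^*(X_u).$$
If $\Phi^*(X_u)>0$, the gap has been crossed, so $-ex\ge c'(1+|X|)/(u-1)$. The expression is then strictly negative for $u$ near $1$. When $X$ is on the side of $\Phi^*$, conditioning on $\mathcal F_{\le1}$ gives the same conclusion. Hence, almost surely, neither of the steps $X'\to X$ and $X\to X_u$ goes from the side of $\Phi$ to the side of $\Phi^*$.

We apply this twice. Each time the condition on $\Phi^*$ follows by symmetry.

First let $\Phi=1$ on the high side. For high $X$ we have $y\Phi(X')\le yQ_s^{21}(X')/Q_s^{21}(X)$, since $Q_s^{21}$ is increasing on the high side and nonpositive at low values. As $d\ge0$, (27) gives $\mathbb E[H\Phi(X')|\mathcal F_{\ge1}]\ge\Lambda_{21}-o(1)(1+|X|)$. By (28), condition (29) holds. So there are no downward crossings.

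Next let $G_s=Q_s^{11}+\epsilon$. By (28), for small $\epsilon>0$ and low $X$,
$$\Lambda_{11}Q_1^{11}(X)+\epsilon\Lambda_{00}\le-c(1+|X|)G_1(X).$$
Indeed, the first term is nonpositive and cubic at $-\infty$, and it vanishes only where $\Lambda_{00}<0$. On the low side take $\Phi=G_s\vartheta$, where $\vartheta=L/\max\{G_s,L\}$. For large $L$ the function $\vartheta$ is nondecreasing there. If $X$ is low, then $X'$ is low by the first application, so $y\Phi(X')\ge\vartheta(X)\,yG_s(X')$. Now (27) gives (29) again. So there are no upward crossings.

Thus, for $s$ near $1$, $X'$ and $X$ are almost surely on the same side. For either side, (11) and its inverted form give
$$\mathbb E[X;\text{side}]=\mathbb E[X_s;\text{side}]=s\,\mathbb E[X;\text{side}].$$
So $X$ has mean zero on both sides of the gap. This is impossible, as both sides have positive probability. Hence (B) is necessary.

## 5. Some special cases

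It remains to treat the extreme values of $\gamma$.

### 5.1. The case $\gamma=1+2\rho>1$

Take $\sigma=\tau=\rho$. Unconstrained parameters are limits of unconstrained parameters with smaller $\gamma$, so a process exists by Lemma 2.2. For them (B) holds by (6).

For constrained parameters we may assume $\eta<0<\theta$. Choose $\varepsilon,\phi>0$ with $\rho=\phi/(\varepsilon-\phi)$, and put
$$a=\varepsilon\frac{\sqrt{\theta^2-4\rho}}{\theta-\eta},\qquad b=\varepsilon\frac{\sqrt{\eta^2-4\rho}}{\theta-\eta}.$$
Then $a+b<\varepsilon$. By (12) and (17), the parameters of Section 4 with angles $h\varepsilon,h\phi,ha,hb$ converge to the given ones as $h\to0$. In the limit, $\kappa_n$ is a positive multiple of $(\psi_n^2-(a+b)^2)(\psi_n^2-(a-b)^2)$. So $N$ and the signs of $\kappa_1,\dots,\kappa_{N+1}$ are the same for small $h$ as in the limit. Sufficiency follows from Lemma 2.2.

For the necessity of (B), the moment identities of Section 4.3 pass to the limit. Here $Y/h$ tends to an increasing affine function $\zeta$ of $X$, and $\mathsf c(h\,\cdot)$ tends to an increasing affine function. The zeros become $\zeta=f_k^\pm$ and $\zeta=g_k^\pm$. Each $\Lambda_{ij}$ becomes a positive multiple of $\zeta+\phi-(\zeta_-+\zeta_+)/2$. The mean $\mathbb EQ_1^{21}(X)$ becomes a positive multiple of
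$$((\varepsilon+a)^2-b^2)((\psi_1+a)^2-b^2)((\varepsilon-a)^2-b^2).$$
All the inequalities used remain strict, and the same proof applies.

### 5.2. The case $\gamma\le-1$

Suppose a quadratic harness exists. We first show that it has finite fourth moments. For $\gamma=-1$ or $\sigma=\tau=0$, this is Proposition 2.4. Otherwise, by time inversion we may assume $\sigma>0$, so that $a_2(t_*)=0$ for some $t_*>0$. By Lemmas 2.1 and 2.3, $M_{y^3}(t)=Q_t(X_t)/a_2(t)$ is a martingale for $t\ne t_*$, where $Q_t$ has degree exactly three and is continuous in $t$. A martingale is locally bounded in $L^1$, so $Q_{t_*}(X_{t_*})=0$. Hence $X_{t_*}$ is bounded, and so is every $X_t$.

Now $v_1,v_2,v_3>0$, and $\Pi_1(t,X_t)\ge0$ by (11). Use (15) with $s=x=0$ and small $t$. The case $m=n=1$ gives $\kappa_1\ge0$. For $\gamma=-1$ this is (A), since then $\kappa_{2j}>0$ and $\kappa_{2j+1}$ is a positive multiple of $\kappa_1$.

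For $\gamma<-1$, the case $m=0$, $n=2$ gives $(1+\gamma)\kappa_1\ge0$. So $\kappa_1=0$, and by (6) some $\alpha_i\beta_j=-1$. Both factors are real, because $\sigma\tau<1$. After scaling, $\eta=-1-\sigma$ and $\theta=1+\tau$. Then $p_2(x;t)=(x-1)(x+t)$ has norm zero, so $X_t\in\{-t,1\}$. A martingale with two prescribed values at each time is Markov and unique in law.

Conversely, let $X_t=-t$ before a random time $\Theta$ and $X_t=1$ afterwards, where $\Pr(\Theta>t)=1/(1+t)$. For these parameters
$$K(x,y)=(1+x)(1-y)+\tau x(1+x)+\sigma y(y-1)+\gamma xy.$$
Conditions (1) and (2) are immediate. Both sides of (3) equal $(t-s)(u-t)(1+s)(1+u)/(u-s)^2$ on $\{s<\Theta\le u\}$, and both vanish otherwise. This completes the proofs of Theorems 1.1 and 1.2.

## APPENDIX: COMPUTATIONS FOR THE PROOF OF THEOREM 3.1

All the claims are identities between rational functions, so it suffices to verify them on an open set. Take small $A,B,C,D>0$ and $0<q<1$. Put
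$$r=ABCD,\quad\nu=\frac{1-q}{1-qr},\quad\mu=\frac{1-r}{1-qr},\quad c^2=\nu(1-AC)(1-AD)(1-BC)(1-BD),$$
$$\gamma=\frac{q-r}{1-qr},\qquad\alpha_1=\frac{-cA}{(1-AC)(1-AD)},\qquad\beta_1=\frac{-cC}{(1-AC)(1-BC)}.$$
Define $\alpha_2$ and $\beta_2$ by swapping $A$ with $B$, and $C$ with $D$. Then $\sigma=\nu AB$ and $\tau=\nu CD$. These are the parameters of [10], Theorem 1.1, and they fill an open set. Set
$$\hat t=\frac{t+CD}{1+ABt},\qquad cX_t=2(1+ABt)\sqrt{\hat t}\;Y-(A+B)t-C-D.$$
By [10], Theorem 1.1 and Section 2.2, there is a Markov quadratic harness with these parameters. For $t$ near $1$, $Y$ has the Askey–Wilson law with parameters $A\sqrt{\hat t},B\sqrt{\hat t},C/\sqrt{\hat t},D/\sqrt{\hat t}$. Given the value $\cos z$ at an earlier time $s$ near $1$, the last two parameters are replaced by $\sqrt{\hat s/\hat t}\,e^{\pm iz}$. By Lemma 2.3, these laws represent $P_{0,t}$ and $P_{s,t}$.

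We use the following facts from [2] about the normalized Askey–Wilson functional $\mathcal W$ with parameters $w_1,\dots,w_4$. Write $e_k$ for their elementary symmetric functions, and $(w)_n=\prod_{k<n}(1-wq^k)$. First,
$$\mathcal W_{w_1,w_2,w_3,w_4}\big[(1-2w_1Y+w_1^2)f\big]=\frac{(1-w_1w_2)(1-w_1w_3)(1-w_1w_4)}{1-e_4}\,\mathcal W_{qw_1,w_2,w_3,w_4}[f].\tag{30}$$
Second, the $n$th monic orthogonal polynomial in the variable $2Y$ has squared norm and sum of zeros
$$\frac{(q)_n\prod_{i<j}(w_iw_j)_n}{(e_4)_{2n}(e_4q^{n-1})_n}\qquad\text{and}\qquad[n]_q\frac{e_1-e_3q^{n-1}}{1-e_4q^{2n-2}}.\tag{31}$$

Solving (4) gives $\gamma+\sigma\tau=q\mu^2$, $u_n=\mu^{n-1}[n]_q$ and $v_n=\mu^n(1-rq^n)/(1-r)$. Hence
$$a_n(s)=\frac{\mu^n(1+ABs)(1-AB\hat sq^n)}{1-r},\qquad D_n(s,t)=\frac{\mu^n(1+ABs)(1+ABt)(\hat t-\hat sq^n)}{1-r}.$$
With $E=(1-AC)(1-AD)$ we also have
$$v_n+\alpha_1\beta_1u_n=\mu^n\frac{1-ACq^n}{1-AC},\qquad\sigma-\alpha_1^2=\frac{\nu(1-r)A(B-A)}E,$$
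$$\alpha_1(\sigma\theta+(1-\gamma)\alpha_1)=\frac{\nu^2(1-r)A^2(1-B^2CD)}E.$$
Comparing the coefficients of $1$, $x$ and $s$ gives
$$\begin{aligned}E\mu^{-2n}L_n(\alpha_1;s,x)&=(1-ACq^n)(1-ADq^n)-cAq^nx+A(1-q^n)(B-Aq^n)s\\&=(1+ABs)\big(1-2Aq^n\sqrt{\hat s}\,Y+A^2q^{2n}\hat s\big),\end{aligned}\tag{32}$$
where $Y$ corresponds to $X_s=x$.

By (30) and (32), multiplying the transition law by $\Pi_m(t,\cdot)$ replaces $A,B$ by $Aq^m,Bq^m$ in its parameters. The total mass becomes
$$\Pi_m(s,x)\prod_{k<2m}\frac{a_k(t)}{a_k(s)}=h_{m,0}.$$
Rescale (31) from $2Y$ to $X_t$. For $n\ge1$, the ratio of the squared norms in degrees $n+1$ and $n$ is then
$$\frac{u_{n+1}D_n(s,t)\,a_{2m+n}(t)\,a_{2m+n-1}(s)\,\kappa_{m+n}(s,x)}{a_{2m+2n-1}(s)\,a_{2m+2n}(s)^2\,a_{2m+2n+1}(s)}=\frac{h_{m,n+1}}{h_{m,n}}.$$
For $n=0$ the same holds with the factors $a_{2m-1}(s)$ cancelled. A Hankel determinant is the product of these squared norms, which proves (15) and (9).

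The coefficient $\mathcal A_n$ is the difference of consecutive sums of zeros. By (31) it is affine in $t$, with slope
$$-\frac{(1-q^n)(1-rq^{n-1})}{c(1-rq^{2n-2})(1-rq^{2n})}\Big[(A+B)(1+rq^{2n-1})-AB(C+D)(q^n+q^{n-1})\Big].$$
Substituting $c\eta=-\nu[(A+B)(1+r)-2AB(C+D)]$ and the symmetric formula for $\theta$ into (8) gives the same slope. The constant terms agree by the symmetry $(A,B)\leftrightarrow(C,D)$.

Finally, multiples of the orthogonal polynomials are martingale polynomials by [10], Theorem 1.2. The leading coefficient of $P_{s,t}y^n$ fixes their normalization. □

These identities are algebraic in $A,B,C,D,q,c$. They therefore persist for complex values at which the denominators do not vanish, as used in (24).
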